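# A short proof of the skein exact triangle in unoriented link Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nahm's unoriented skein exact triangle. In Manolescu's four-pointed diagram for a skein triple, two of the three Floer differentials square to $x^2+y^2$ instead of zero. In characteristic two this is cured by adding the scalar $x+y$, and the same scalar cancels the effect of the two extra basepoints. Only embedded bigons and triangles have to be counted. We obtain all versions of the theorem, with Nahm's band maps.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$, and let $L$ be a link in a closed oriented 3-manifold $Y$. Take a weakly admissible Heegaard diagram with two basepoints on each component of $L$, and possibly some free basepoints off $L$.

The complex $CFL'^-(Y,L)$ of [N1], a variant of that of [OSS], gives both basepoints of the $i$-th component the weight $U_i^{1/2}$. Each free basepoint has its own weight $U_j$. The ground ring is the power series ring in these weights, and all the $U_i$ act on the homology $HFL'^-(Y,L)$ as one operator $U$. The unreduced hat version sets one $U_i$ to zero. The reduced hat version sets $U_i^{1/2}=0$ for a marked component.

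Links $L_a,L_b,L_c$ form an *unoriented skein triple* if they agree outside a ball $B$ and are a crossing and its two resolutions inside it, in the cyclic order recalled in §3.1.

**Theorem 1** (Nahm [N1, Theorems 1.2 and 1.15]). *For every unoriented skein triple there is an $\mathbb F[[U]]$-linear exact triangle*
$$\cdots\to HFL'^-(Y,L_a)\to HFL'^-(Y,L_b)\to HFL'^-(Y,L_c)\to HFL'^-(Y,L_a)\to\cdots,$$
*and likewise for both hat versions.*

The precise form of the theorem also names the maps. Relabel cyclically so that $L_c$ is the link with two components $K_1,K_2$ meeting $B$. Either may be called $K_1$. Put $x=U_1^{1/2}$ and $y=U_2^{1/2}$. For $L_a$ and $L_b$, keep the basepoints of $K_2$ and replace those of $K_1$ by one nearby free basepoint of weight $x^2$. The ground rings are then
$$R=\mathbb F[[x,y,\dots]]\ \text{ for }L_c,\qquad S=\mathbb F[[x^2,y,\dots]]\ \text{ for }L_a,L_b,$$
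where the dots stand for the weights of any other basepoints. Nahm defines $S$-linear band maps $F_{ab},F_{bc},F_{ca}$ between the three complexes. We recall them in §6.

**Theorem 2.** *For every $S$-module $M$, these band maps induce an exact triangle on the groups $H_*(CFL'^-\otimes_SM)$.*

Taking $M$ to be $S$, a localization of $S$, or a quotient of $S$ gives the minus, infinity and all hat versions of [N1, Theorem 4.2].

### Previous work

Manolescu [M] proved an unoriented skein triangle for hat link Floer homology with extra basepoints. Other proofs and extensions of it are in [W, Zi, VW].

For Theorems 1 and 2, the only proof I know is Nahm's. It connects a mapping cone to a curve with a rank-two local system through two intermediate twisted complexes, and one step is a new 2-surgery exact triangle. It requires:

- a positivity analysis for local systems involving $U^{-1}$;
- cancellations in infinite families of polygons on a torus, and polygon counts up to hexagons;
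- transport of these counts between different pinched almost complex structures.

The sequel [N2] rephrases the local systems and iterates a modified triangle.

### What is new

Our proof needs none of these ingredients. In particular, the 2-surgery triangle is neither used nor reproved.

We keep all four basepoints, with weights $x,x,y,y$, on all three links. For $L_c$ this gives the desired complex. For $L_a$ and $L_b$ it gives $\partial^2=x^2+y^2$. The new step is to use the differential
$$d=\partial+(x+y)$$
for these two links. Two things then happen.

1. The added scalar vanishes modulo the maximal ideal. So exactness reduces to Manolescu's situation, where we prove it directly (§4).
2. The corrected complexes are homotopy equivalent to $CFL'^-(Y,L_a)$ and $CFL'^-(Y,L_b)$. This is read off from six triangles in a disc (§5).

Theorem 1 follows. Section 6 is needed only to identify the maps with Nahm's.

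The three curves on the sphere and the cycles $\theta$ below are Manolescu's. The systems $\mathbf a^\circ,\mathbf b^\circ$ and the maps $\iota,\pi$ are Nahm's. Lemma 4 is a form of the energy filtration of Ozsváth and Szabó, and §4 is modelled on their proof of the surgery triangle [OS2, §9]. The use of curved complexes and of derivatives of differentials follows Zemke [Z1, Z2]. Ungraded curved complexes in characteristic two also appear in [AC].

## 2. Preliminaries

Complexes are ungraded, and $\simeq$ denotes chain homotopy.

### 2.1. Standard facts

Let $\Sigma$ be a closed oriented surface with link basepoints and free basepoints. A *system* $X$ is a set of disjoint circles cutting $\Sigma$ into planar pieces, each containing two link basepoints or one free basepoint. There will always be at least two pieces. Different systems may pair the link basepoints differently.

A 2-chain is *cornerless* if its boundary is a sum of whole circles. It is *empty* if its multiplicity at every basepoint is zero. A collection of systems is *admissible* if the only nonnegative empty cornerless chain is $0$.

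Give each basepoint its own variable. Let $\mathcal C(X,X')$ be the free module on $\mathbb T_X\cap\mathbb T_{X'}$ over the power series ring in these variables. Let $\omega_X$ be the sum, over the pieces of $X$, of the product of the variables in that piece.

For admissible collections, weighted counts of holomorphic bigons, triangles and quadrilaterals define $\partial,\mu_2,\mu_3$. We write $\xi\eta=\mu_2(\xi,\eta)$. A triangle in $\Sigma$ has *type* $(X,X',X'')$ if its sides occur in the cyclic order counted by the product $\mathcal C(X,X')\otimes\mathcal C(X',X'')\to\mathcal C(X,X'')$.

We use the following foundational facts.

- **(F1)** On $\mathcal C(X,X')$ we have $\partial^2=\omega_X+\omega_{X'}$. The product satisfies the Leibniz rule, and $\mu_3$ is a homotopy for its associativity. See [OS3, Theorem 5.5], [Z1, Lemma 2.1] and [OS1, §8].
- **(F2)** Suppose $\boldsymbol\alpha_1$ is isotopic to $\boldsymbol\alpha$ away from the basepoints. Then there is a cycle $\Theta\in\mathcal C(\boldsymbol\alpha_1,\boldsymbol\alpha)$ such that $\mu_2(\Theta,-):\mathcal C(\boldsymbol\alpha,X)\to\mathcal C(\boldsymbol\alpha_1,X)$ is a homotopy equivalence whenever the triple is admissible. See [OS1, §9] and [Z2, §3].
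- **(F3)** Adding a free basepoint changes $CFL'^-$ by a quasi-isomorphism that is linear over the original ring [OS3, Proposition 6.5]. As in [N1], this is used only to discard the free basepoint in Theorem 1.
- **(F4)** Only nonnegative domains contribute. An embedded convex bigon of index one contributes once. So does a disjoint union of embedded convex triangles, which has index zero. The index is additive. A cornerless chain $D$, viewed as a class from a generator $\mathbf v$ to itself, has index $e(D)+2n_{\mathbf v}(D)$, where $e$ is the Euler measure. See [OS1, L].

When a circle occurs in several systems, we use the usual small Hamiltonian translates inside a narrow annulus. An ordered pair of translates meets in two points $t^+,t^-$ and bounds two bigons from $t^+$ to $t^-$.

Given an arc crossing the annulus, there is exactly one nonnegative triangle domain in the annulus with a side on that arc and opposite corner the input $t^+$. Given three translates, there is exactly one whose corners are all points $t^+$. These *small triangles* are embedded and convex.

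### 2.2. Two lemmas

**Lemma 3.** *A finitely generated free complex over a local ring is contractible if it is acyclic modulo the maximal ideal.*

*Proof.* Lift a contraction of the reduced complex to a map $h$. The null-homotopic chain map $dh+hd$ reduces to the identity, so it is invertible. ∎

Call an $\alpha$-circle *anchored* if each of its two sides is joined to a basepoint by a very short path crossing no circle. Finger moves achieve this, since every piece of $\boldsymbol\alpha$ contains a basepoint.

Suppose the boundary of a chain contains an anchored circle with coefficient $k$. If the chain vanishes at the anchoring basepoints and is nonnegative near them, then the two sides give $k\ge0$ and $k\le0$. Hence $k=0$.

**Lemma 4.** *Let $Z$ be a complex over $\mathbb F$ with a finite basis, each element of which lies over a generator of some diagram $(\boldsymbol\alpha,X)$. Suppose the differential is a sum of arrows, each carrying a nonnegative domain whose $\alpha$-boundary runs from its source to its target. Let $N\subset\Sigma$ be closed, and assume:*

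1. *these domains have multiplicity zero at the basepoints outside $N$;*
2. *each component of the complement of $N$ and the non-$\alpha$ circles contains a basepoint;*
3. *each $\alpha$-circle not contained in $N$ is anchored outside $N$.*

*Call an arrow* thin *if its domain is supported in $N$. Then the thin arrows define a differential, and if this differential is acyclic, so is $Z$.*

*Proof.* Consider paths of arrows in which thin arrows may also be traversed backwards. Let $D$ be the signed sum of the domains along a closed path. Its $\alpha$-boundary is a sum of whole circles, and $D\ge0$ outside $N$.

By (1) and (3), no $\alpha$-circle that leaves $N$ occurs in $\partial D$. By (1) and (2), $D$ then vanishes outside $N$. So every arrow on a closed path is thin. The preorder defined by paths therefore filters $Z$, and the associated graded differential consists exactly of the thin arrows. ∎

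## 3. The diagram and the corrected differential

### 3.1. The diagram

The strands of each of the three tangles in $B$ are separated by a disc. Let $a,b,c\subset\partial B$ be the boundaries of these discs. We may identify them with the three coordinate great circles. The tangle ends $q_1,\dots,q_4$ then lie in octants $Q_1,\dots,Q_4$, no two of which share an edge. Number the ends so that $q_1,q_2\in K_1$ and the circles separate them as follows:
$$a:\ 13|24,\qquad b:\ 14|23,\qquad c:\ 12|34.$$

Call the other four octants $E_1,\dots,E_4$ the *empty octants*. Any two of them share exactly one vertex, and each edge belongs to exactly one of them. Triangles sharing an edge have opposite types, so the $E_i$ all have the same type. The cyclic order of a skein triple is the one for which this type is $(a,b,c)$. This is the convention of [N1], as one can read off from the gradings in [N1, §9.1].

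Let $H$ be the solid torus formed by $B$ and a tubular neighbourhood of $K_1\setminus B$. Let $T=\partial H$, and put basepoints $p_3=q_3$ and $p_4=q_4$ on $T$. Take a sphere around an arc of each link component missing $B$, and a sphere through each free basepoint of $L_c$.

Drilling tunnels in the usual way, add tubes to $T$ and these spheres to obtain a Heegaard surface $\Sigma$. Put all feet on $T$ close to $p_4$. Let $\boldsymbol\delta$ be the belt circles of these tubes, and let $\boldsymbol\alpha'$ be a system for the outer handlebody. Then $(\Sigma,\boldsymbol\alpha',\{a\}\cup\boldsymbol\delta)$ represents $L_a$, and replacing $a$ by $b$ gives $L_b$.

Let $m\subset T$ be a meridian of $K_1\setminus B$. Put basepoints $p_1,p_2$ close together on its two sides, with $p_i$ on the side of $Q_i$. Let $\Delta$ be a disc around them that meets $m$ in one arc, misses $a\cup b$, and has one finger reaching through $Q_1$ just across $c$. The finger is there only for admissibility. Put $o=\partial\Delta$.

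Define five systems, each consisting of $\boldsymbol\delta$, a *first* circle and a *second* circle:
$$\mathbf a:(a,m),\quad \mathbf b:(b,m),\quad \mathbf c:(c,m),\qquad \mathbf a^\circ:(a,o),\quad \mathbf b^\circ:(b,o).$$

Move $\boldsymbol\alpha'$ off $\Delta$ and anchor its circles to basepoints other than $p_1,p_2$. Let $\boldsymbol\alpha=\boldsymbol\alpha'\cup\{\alpha_0\}$, where $\alpha_0$ is a further translate of $o$. We arrange that $\alpha_0$ meets each other translate of $o$ once on each side of $m$.

The diagram $(\boldsymbol\alpha,\mathbf c)$ represents $L_c$, with a short arc of $K_1$ pulled out of $H$ between $p_1$ and $p_2$. In $(\boldsymbol\alpha,\mathbf a^\circ)$ and $(\boldsymbol\alpha,\mathbf b^\circ)$, the points $p_1,p_2$ lie in one region. Regarding them as one free basepoint gives diagrams for $L_a$ and $L_b$, pointed as in Theorem 2.

**The six systems are admissible.** Let $D$ be a nonnegative empty cornerless chain. By anchoring, $\boldsymbol\alpha'$ does not occur in $\partial D$. Identify translates with each other, and let $T_{12}$ be the side of $c$ containing $p_1,p_2$.

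Subtracting a multiple of $T_{12}-\Delta$ from $D$ removes $o$ from its boundary. What remains is a chain $\sum k_iE_i$ with $k_i+k_j=0$ for all $i\ne j$, so it is zero. Because of the finger, $T_{12}-\Delta$ takes both signs, so the multiple was zero too. Thus $D$ is a sum of cornerless chains between Hamiltonian translates. It has area zero, so $D=0$.

### 3.2. The corrected differential

Let $z_i$ be the variable of $p_i$. Up to a summand common to all six systems,
$$\omega_{\mathbf a}=z_1z_3+z_2z_4,\qquad \omega_{\mathbf b}=z_1z_4+z_2z_3,$$
$$\omega_{\boldsymbol\alpha}=\omega_{\mathbf c}=\omega_{\mathbf a^\circ}=\omega_{\mathbf b^\circ}=z_1z_2+z_3z_4.$$

*Specialize* to $R$ by setting $z_1=z_2=x$ and $z_3=z_4=y$, and giving the other basepoints their weights from §1. Write $C(X,X')$ for the specialized module. Put
$$\varepsilon=x+y,\qquad s_{\mathbf a}=s_{\mathbf b}=\varepsilon,\qquad s_X=0\ \text{ for the other systems}.$$
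After specialization, $\omega_X=\omega_{\boldsymbol\alpha}+s_X^2$. Hence
$$d=\partial+s_X+s_{X'}$$
satisfies $d^2=0$ on $C(X,X')$.

The Leibniz rule, the associativity relation and (F2) remain true with $d$ in place of $\partial$, because each $s_X$ is added to each relation an even number of times.

Write $C(X)=(C(\boldsymbol\alpha,X),d)$. For $X=\mathbf a^\circ,\mathbf b^\circ$, the $S$-span $C_S(X)$ of the generators is a subcomplex, and $C(X)=C_S(X)\oplus xC_S(X)$. The three complexes in Theorem 2 are
$$C_S(\mathbf a^\circ),\qquad C_S(\mathbf b^\circ),\qquad C(\mathbf c).$$

### 3.3. The cycles

In this subsection $X,X',X''$ are distinct systems other than $\boldsymbol\alpha$. A generator $\mathbf v$ of $(X,X')$ consists of an intersection point of the first circles, one of the second circles, and a point $t^\pm$ for each circle of $\boldsymbol\delta$. Let $|\mathbf v|$ be the number of its coordinates of the form $t^-$. Call $\mathbf v$ *top* if $|\mathbf v|=0$, and let $V(X,X')$ be the $\mathbb F$-span of the top generators.

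Call $(X,X',X'')$ *consecutive* if it is a cyclic rotation of $(\mathbf a,\mathbf b,\mathbf c)$. Call it *mixed* if one of the steps $X\to X'$, $X'\to X''$ changes only the first circle and the other changes only the second. Mixed triples are needed only in §6.

Let $n(D)$ be the total multiplicity of $D$ at the basepoints, with free basepoints counted twice.

**Lemma 5.** *For every bigon class of a pair, and every triangle class of a consecutive or mixed triple,*
$$\operatorname{ind}(D)=n(D)+|\text{output}|-\textstyle\sum|\text{inputs}|.$$
*Cornerless bigon classes have even index.*

*Proof.* Both sides are additive. The formula holds for the bigons between translates, for the lune containing $p_3$ between any two of $a,b,c$, and for the half of $\Delta$ containing $p_2$. These connect all generators of a pair, so for bigons it remains to treat cornerless chains.

The cornerless chains of a pair are generated by the following:

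- cornerless chains between translates, with $\operatorname{ind}=n=0$;
- pieces of the two systems, with $\operatorname{ind}=n=2$;
- one more chain, if the two systems have none of $a,b,m$ in common.

Let $W_a,W_b\subset T$ be the annuli containing $p_3$ and bounded by $a\cup m$ and $b\cup m$. The extra chain is $W_a$ for $\mathbf a^\circ$ against $\mathbf b$ or $\mathbf c$. It is $W_b$ for $\mathbf b^\circ$ against $\mathbf a$ or $\mathbf c$, and $W_a+W_b$ for $\mathbf a^\circ$ against $\mathbf b^\circ$. By (F4) these have index $2,2,4$, which equals $n$ in each case.

All five systems span the same subgroup of $H_1(\Sigma)$. So any two triangle classes of a triple differ by bigon classes, and it suffices to check one. Take a disjoint union of small triangles, together with an empty octant in the consecutive case. For it, every term of the formula is zero. ∎

**Lemma 6.** *For each pair below, in either order, the two top generators can be labelled so that $\partial\xi_1=\ell_1\xi_2$ and $\partial\xi_2=\ell_2\xi_1$.*

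| pair | $\ell_1$ | $\ell_2$ |
|---|---|---|
| $\{\mathbf a,\mathbf b\}$ | $z_1+z_2$ | $z_3+z_4$ |
| $\{\mathbf b,\mathbf c\}$, $\{\mathbf b,\mathbf b^\circ\}$ | $z_1+z_3$ | $z_2+z_4$ |
| $\{\mathbf a,\mathbf c\}$, $\{\mathbf a,\mathbf a^\circ\}$ | $z_1+z_4$ | $z_2+z_3$ |

*The sum $\theta_{XX'}=\xi_1+\xi_2$ is a $d$-cycle.*

*Proof.* In these diagrams the only empty regions are the bigons between translates, whose contributions cancel in pairs. By Lemma 5, $\partial$ therefore has the stated shape for some linear forms $\ell_1,\ell_2$. By (F1), $\ell_1\ell_2=\omega_X+\omega_{X'}$, and unique factorization gives the table. In each row both forms specialize to $s_X+s_{X'}$, so $d\theta_{XX'}=0$. ∎

For these pairs we obtain $R$-linear chain maps
$$f_{XX'}=\mu_2(-,\theta_{XX'}):C(X)\to C(X').$$

## 4. Exactness

**Proposition 7.** *For every $S$-module $M$, the maps $f_{\mathbf{ab}},f_{\mathbf{bc}},f_{\mathbf{ca}}$ induce an exact triangle on $H_*(C(-)\otimes_SM)$.*

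*Proof.* Let $(X,X',X'')$ be consecutive. Write $\theta,\theta'$ for the cycles of its two steps and $f,f'$ for the maps. We prove exactness at $X'$.

*The product $\theta\theta'$ vanishes.* By Lemma 5, only empty domains with top output contribute. Such a domain consists of small triangles in the annuli and a chain $\sum k_iE_i$ with $k_i\ge0$. At the common vertex of $E_i$ and $E_j$, the sum $k_i+k_j$ is $1$ if that vertex is a corner and $0$ otherwise. So the chain is a single empty octant.

All four empty octants contribute, and each of the two possible output vertices belongs to two of them. Hence $\theta\theta'=0$. It follows that $f'f\simeq0$, and that
$$Z=C(X)\oplus C(X')\oplus C(X''),\qquad d_Z=d+f+f'+\mu_3(-,\theta,\theta'),$$
is a complex.

*Positioning $\boldsymbol\alpha$.* By (F2) and associativity, exactness at $X'$ is unaffected if we replace $\boldsymbol\alpha$ by an isotopic system with all circles anchored. We choose this system so that

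$(*)$ every arc of $\boldsymbol\alpha$ in an empty octant runs from the $X'$-side to one of the other two sides.

To achieve this, push the $X'$-side of each empty octant inwards until it runs very close to the other two sides. Then $(*)$ holds. The push is an ambient isotopy supported away from the basepoints, so we may apply its inverse to $\boldsymbol\alpha$ instead.

*With this choice, $Z$ is contractible.* Reduce $Z$ modulo the maximal ideal of $R$. This kills $\varepsilon$. Apply Lemma 4, with $N$ the union of the closed empty octants and the annuli about $m$ and $\boldsymbol\delta$.

The $\alpha$-boundary of a thin domain lies in the arcs of $\boldsymbol\alpha\cap N$ through the coordinates of its source. Each such arc meets each system at most once, so there are no thin bigons.

A thin triangle for $f$ consists of small triangles in the annuli and a part in the octants. That part vanishes along the $X''$-sides, and inside the octants its multiplicity jumps only across the arc through the source. So it is the triangle that this arc cuts off at the $X\cap X'$ corner. Conversely, this triangle is counted: it has type $(\boldsymbol\alpha,X,X')$, and both possible corners occur in $\theta$.

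In the same way, the thin triangles for $f'$ are those cut off at the $X'\cap X''$ corners.

By $(*)$, the generators of $C(X')$ fall into two classes, according to whether their arc in the octants ends on $X$ or on $X''$. The thin part of $f$ maps the generators of $C(X)$ bijectively onto the first class. The thin part of $f'$ kills the first class and maps the second bijectively onto the generators of $C(X'')$.

These maps form a short exact sequence. Filtering by the three summands shows that the thin complex is acyclic, whatever the thin part of $\mu_3$ is. By Lemmas 4 and 3, $Z$ is contractible.

*Conclusion.* The complex $Z\otimes_SM$ is acyclic. Suppose $v\in C(X')\otimes_SM$ is a cycle with $f'v=dw$. Then $(0,v,w)$ is a cycle, so it equals $d_Z(u,v',w')$ for some $u,v',w'$. This says that $du=0$ and $v=fu+dv'$. ∎

## 5. Removing the extra basepoints

For $X=\mathbf a^\circ,\mathbf b^\circ$, let $\iota:C_S(X)\to C(X)$ be the inclusion. Define $\pi:C(X)\to C_S(X)$ by $\pi(v+xw)=w$ for $v,w\in C_S(X)$. Both are $S$-linear chain maps. Put
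$$I_a=f_{\mathbf a^\circ\mathbf a}\,\iota:C_S(\mathbf a^\circ)\to C(\mathbf a),\qquad P_a=\pi f_{\mathbf a\mathbf a^\circ}:C(\mathbf a)\to C_S(\mathbf a^\circ),$$
and define $I_b,P_b$ likewise. We use the original position of $\boldsymbol\alpha$ from §3.1.

**Proposition 8.** *The maps $I_a,P_a,I_b,P_b$ are homotopy equivalences over $S$.*

*Proof.* We treat $a$; the argument for $b$ is identical. By Lemma 3, it suffices to show that the cones of $I_a$ and $P_a$ are acyclic modulo the maximal ideal of $S$. After this reduction $R$ becomes $\mathbb F[x]/(x^2)$, and $\varepsilon$ becomes $x$.

Apply Lemma 4 to each cone. Take $N$ to be a disc $N_0$ slightly larger than $\Delta$, together with the annuli about $a$ and $\boldsymbol\delta$. For $C(\mathbf a)$ use the basis $\mathbf v,x\mathbf v$, where $\mathbf v$ runs over the generators. The added scalar gives arrows $\mathbf v\to x\mathbf v$ with zero domain. Hypothesis (2) holds because the pieces of $\mathbf a$ containing $p_1$ and $p_2$ also contain $p_3$ and $p_4$.

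Write $\alpha_0\cap o=\{t^+,t^-\}$ and $\alpha_0\cap m=\{r_1,r_2\}$, with $r_1$ inside $o$. A generator of either diagram is one of these points together with a generator of $(\boldsymbol\alpha',\{a\}\cup\boldsymbol\delta)$. Thin bigons fix the latter factor. Thin triangles carry it to its nearest translate by small triangles. So we need only compute in $N_0$.

The circles $\alpha_0$ and $o$ bound two crescents and a lens. The arc of $m$ cuts each of these in half, giving six triangles. The four half-crescents are empty, and each half-lens contains one of $p_1,p_2$.

On a surface the index is determined by the Euler measure. A domain made of $k$ of these triangles, counted with multiplicity, has index $k/2$ if it is a bigon class and $(k-1)/2$ if it is a triangle class. Thus only the evident embedded bigons and the six triangles are counted.

*Bigons.* For $(\alpha_0,o)$, the two crescents cancel and the lens has weight $x^2=0$. The thin homology has basis $t^+,t^-$.

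For $(\alpha_0,m)$, the two half-discs give $\partial r_1=xr_2$ and $\partial r_2=xr_1$. Adding the scalar,
$$dr_1=dr_2=x(r_1+r_2).$$
The thin homology has basis $r_1+r_2,\ xr_1$.

*Triangles.* The half-crescents at $t^+$ are small triangles of type $(\boldsymbol\alpha,\mathbf a^\circ,\mathbf a)$. Types alternate across edges. So the half-lens at $t^-$ has this type too, and the other three triangles have type $(\boldsymbol\alpha,\mathbf a,\mathbf a^\circ)$. Both points of $o\cap m$ occur in $\theta$, so the thin maps are
$$f_{\mathbf a^\circ\mathbf a}:\quad t^+\mapsto r_1+r_2,\qquad t^-\mapsto xr_1,$$
$$f_{\mathbf a\mathbf a^\circ}:\quad r_1\mapsto t^-+xt^+,\qquad r_2\mapsto t^-.$$

Thus $I_a$ sends the basis $t^+,t^-$ to the basis $r_1+r_2,\ xr_1$, and $P_a$ sends it back. Both thin cones are acyclic. ∎

**Proof of Theorem 1.** Propositions 7 and 8 give an $S$-linear exact triangle relating the homologies of $C_S(\mathbf a^\circ)$, $C_S(\mathbf b^\circ)$ and $C(\mathbf c)$, with coefficients in any $S$-module $M$.

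Take $M=S$ for the minus version, with $U$ acting as $y^2$. Take $M=S/(y^2)$ for the unreduced hat version. For the reduced version, choose $K_1$ not to carry the marked point, and take $M=S/(U_i^{1/2})$ for the marked component. In each case, discard the free basepoint by (F3). ∎

## 6. Nahm's band maps

### 6.1. Their definition

Nahm's maps are computed in any Heegaard triple subordinate to the band [N1, §§3.2–3.3]. Such a triple changes the attaching circles only on the boundary of a solid torus neighbourhood of the band and the adjoining arcs of the link. For a split or merge band, the free basepoint is first replaced by a small doubly pointed unknot, which is joined to the link by an auxiliary band.

For our three bands the solid torus is $H$, and the small unknot is the one through $p_1,p_2$. So $(\boldsymbol\alpha,\mathbf a^\circ,\mathbf b^\circ)$, $(\boldsymbol\alpha,\mathbf b^\circ,\mathbf c)$ and $(\boldsymbol\alpha,\mathbf c,\mathbf a^\circ)$ are subordinate triples. Writing $F_\zeta=\mu_2(-,\zeta)$, the definitions read
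$$F_{ab}=F_\tau|_{C_S(\mathbf a^\circ)},\qquad F_{bc}=F_\rho\,\iota,\qquad F_{ca}=\pi F_{\rho'}.$$

Here $\tau\in V(\mathbf a^\circ,\mathbf b^\circ)$, $\rho\in V(\mathbf b^\circ,\mathbf c)$ and $\rho'\in V(\mathbf c,\mathbf a^\circ)$. By Lemma 5, these spaces are the top-degree parts of the specialized complexes. The three elements are characterized by the following properties [N1, Definitions 3.13 and 3.20].

- Each is a nonzero cycle after specialization.
- Each is homogeneous for the splitting by relative $\mathrm{Spin}^c$ structures modulo twice the meridians.
- With independent variables at the basepoints, $\tau$ is still a cycle, whereas $\rho$ and $\rho'$ are not.

### 6.2. Products of top generators

**Lemma 9.** *For a mixed triple, the product $V(X,X')\otimes V(X',X'')\to V(X,X'')$ is an isomorphism. The product of two top generators lies in a single relative $\mathrm{Spin}^c$ structure.*

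*Proof.* By Lemma 5, the product of top generators $\xi,\eta$ counts only empty domains with top output. Each of $\xi,\eta$ has exactly one coordinate not of the form $t^+$. These two coordinates determine a top generator $\xi\times\eta$ of $(X,X'')$, and this is a bijection on bases.

Every circle of $X'$ is a translate of one in $X$ or $X''$. Collapsing the regions between translates turns a contributing triangle into a nonnegative empty bigon domain from $\xi\times\eta$ to the output. This proves the second claim.

By admissibility, the existence of such a bigon domain is a partial order on generators. If the output is $\xi\times\eta$, the collapsed domain is zero, so the triangle is the union of small triangles. The matrix of the product is therefore unitriangular. ∎

### 6.3. The nonorientable band

Label the top generators of $(\mathbf a^\circ,\mathbf b^\circ)$ so that the lune containing $p_3$ runs from $\sigma$ to $\tau$. Apart from the bigons between translates, this diagram has one empty region. It fills two opposite quadrants at each point of $a\cap b$, and the other two quadrants belong to the regions of $p_3,p_4$. So it cannot occur in an empty domain.

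As in Lemma 6, we get $\partial\sigma=\ell\tau$ and $\partial\tau=\ell'\sigma$ for linear forms with $\ell\ell'=0$. Neither form involves $z_1$ or $z_2$, since $p_1,p_2$ lie in one region. The lune is the only nonnegative domain from $\sigma$ to $\tau$ of weight $z_3$, so $z_3$ occurs in $\ell$. Hence $\ell'=0$, and $\tau$ is Nahm's element.

We claim that
$$\theta_{\mathbf a^\circ\mathbf a}\,\theta_{\mathbf{ab}}=\tau\,\theta_{\mathbf b^\circ\mathbf b},\qquad \theta_{\mathbf{ab}}\,\theta_{\mathbf b\mathbf b^\circ}=\theta_{\mathbf a\mathbf a^\circ}\,\tau.\tag{1}$$

Let $\Psi$ be the operator on the spaces $V$ obtained from $\partial$ by setting $z_1=z_3=1$ and all other variables to $0$. It satisfies the Leibniz rule. By Lemma 6 it fixes $\theta_{\mathbf a^\circ\mathbf a}$ and $\theta_{\mathbf{ab}}$, so it kills their product.

Also $\Psi\sigma=\tau$, $\Psi\tau=0$, and $\Psi=0$ on $V(\mathbf b^\circ,\mathbf b)$. By Lemma 9, the kernel of $\Psi$ on $V(\mathbf a^\circ,\mathbf b)$ is therefore $\tau\cdot V(\mathbf b^\circ,\mathbf b)$.

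So $\theta_{\mathbf a^\circ\mathbf a}\theta_{\mathbf{ab}}=\tau\xi$ for some $\xi\in V(\mathbf b^\circ,\mathbf b)$. The left side is a $d$-cycle, and it is nonzero by Lemma 9. Hence $\xi$ is a nonzero $d$-cycle, and the only such element is $\theta_{\mathbf b^\circ\mathbf b}$. This proves the first identity. The second follows in the same way, with $z_2=z_3=1$.

The map $F_\tau$ is defined over $S$, so it commutes with $\iota$ and $\pi$. By associativity, (1) gives
$$f_{\mathbf{ab}}I_a\simeq I_bF_{ab},\qquad P_bf_{\mathbf{ab}}\simeq F_{ab}P_a.\tag{2}$$

### 6.4. The split and merge bands

Let $\xi_i\in V(\mathbf b^\circ,\mathbf b)$ and $\eta_i\in V(\mathbf b,\mathbf c)$ be labelled as in Lemma 6. Put
$$\rho=\xi_1\eta_1+\xi_2\eta_2,\qquad \kappa=\xi_1\eta_2+\xi_2\eta_1.$$
Both are nonzero by Lemma 9. The Leibniz rule gives $\partial(\xi_i\eta_i)=\ell_i\kappa$. Thus
$$\theta_{\mathbf b^\circ\mathbf b}\,\theta_{\mathbf{bc}}=\rho+\kappa,\qquad \partial\rho=(z_1+z_2+z_3+z_4)\,\kappa.\tag{3}$$

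So $\rho$ is a cycle after specialization, but not before. Moreover, $z_i$ occurs in $\ell_i$ for $i=1,2$, and $p_1,p_2$ lie on the same component of the link represented by $(\mathbf b^\circ,\mathbf c)$. Hence the $\mathrm{Spin}^c$ structure of each $\xi_i\eta_i$ differs from that of $\kappa$ by plus or minus the meridian of this component. So $\rho$ is homogeneous modulo twice the meridians, and it is Nahm's element.

The same construction for $(\mathbf c,\mathbf a,\mathbf a^\circ)$ gives Nahm's $\rho'$ and an element $\kappa'$, satisfying the analogue of (3). It remains to absorb $\kappa$ and $\kappa'$ into a homotopy automorphism of $C(\mathbf c)$.

Define two operators on each of $C(\mathbf a^\circ)$, $C(\mathbf b^\circ)$ and $C(\mathbf c)$.

- Let $\Phi$ be the derivative of the matrix of $\partial$ with respect to $z_1$, specialized to $R$.
- Let $\Lambda$ be the derivative, with respect to $U_1=x^2$, of the matrix of $d$ in the $S$-basis $\{\mathbf v,x\mathbf v\}$.

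For these three diagrams $\partial^2=0$ even before specialization. The first and second Taylor coefficients of $\partial^2=0$ and $d^2=0$ show that $\Phi$ and $\Lambda$ are chain maps with $\Phi^2\simeq\Lambda^2\simeq0$. Differentiating $dF=Fd$ shows that $\Lambda$ commutes up to $S$-linear homotopy with every $S$-linear chain map $F$. Therefore
$$u=1+\Phi+x\Lambda:C(\mathbf c)\to C(\mathbf c)$$
satisfies $u^2\simeq1$.

For $\mathbf a^\circ$ and $\mathbf b^\circ$, the differential depends on $z_1,z_2$ only through $z_1z_2$. So $\Phi=x\Lambda$ on those two complexes.

By (3), $\partial F_\rho+F_\rho\partial=(z_1+z_2+z_3+z_4)F_\kappa$. Differentiating with respect to $z_1$ and specializing gives $F_\kappa\simeq\Phi F_\rho+F_\rho\Phi$. The same holds for $\rho',\kappa'$. Hence
$$F_{\rho+\kappa}\simeq F_\rho+\Phi F_\rho+F_\rho\,x\Lambda\simeq uF_\rho,$$
$$F_{\rho'+\kappa'}\simeq F_{\rho'}+x\Lambda F_{\rho'}+F_{\rho'}\Phi\simeq F_{\rho'}u.$$
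By (3) and associativity,
$$f_{\mathbf{bc}}I_b\simeq uF_{bc},\qquad P_af_{\mathbf{ca}}\simeq F_{ca}u.\tag{4}$$

**Proof of Theorem 2.** All homotopies above are $S$-linear. So on homology with coefficients in $M$, the relations (2) and (4) are equalities, $u^2=1$, and $I_a,I_b,P_a,P_b$ are isomorphisms. Proposition 7 now gives
$$\ker F_{bc}=I_b^{-1}(\ker f_{\mathbf{bc}})=I_b^{-1}(\operatorname{im}f_{\mathbf{ab}})=\operatorname{im}F_{ab},$$
$$\ker F_{ca}=u(\ker f_{\mathbf{ca}})=u(\operatorname{im}f_{\mathbf{bc}})=\operatorname{im}F_{bc},$$
$$\ker F_{ab}=P_a(\ker f_{\mathbf{ab}})=P_a(\operatorname{im}f_{\mathbf{ca}})=\operatorname{im}F_{ca}.$$
This is exactness at all three vertices. ∎
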